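\documentclass{article}
\usepackage{amssymb,amsthm,mathtools,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\db}{\bar{\mathrm{d}}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rR}{\mathrm{R}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{The geodesic of half-space last passage percolation\\ at an intermediate time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the geodesic between two boundary points in half-space exponential last passage percolation and in the half-space directed landscape. For every value of the boundary parameter, we express the joint law of an intermediate point of the geodesic and the lengths of its two pieces through a contour integral of an explicit Pfaffian series.
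\end{abstract}

\section{Introduction}

Half-space last passage percolation is the basic model for the effect of a wall in the Kardar--Parisi--Zhang universality class. Its passage times are well understood. Baik and Rains \cite{BR} found the crossover between GSE, GOE and Gaussian fluctuations as the wall becomes more attractive. Multi-point laws were obtained in \cite{SI,BBCS}, and general initial conditions were treated in \cite{Zhang}. Recently Dauvergne and Zhang \cite{DZ} constructed the full scaling limit, the half-space directed landscape. For geodesics there are localization estimates \cite{FO}, as well as existence, uniqueness and convergence theorems \cite{DZ}. We are not aware of a formula for the law of a half-space geodesic at an intermediate time, at any value of the boundary parameter.

Without a wall, the law of the endpoint of the point-to-line geodesic was found in \cite{MQR,Schehr}. The law of an intermediate point of the point-to-point geodesic was asked for in \cite[Problem 14.4(a)]{DOV} and computed by Liu \cite{Liu}, starting from determinantal transition probabilities.

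In this paper we solve the half-space problem for the geodesic joining two points of the wall. Theorem~\ref{thm:finite} is an exact formula for the lattice model. Theorem~\ref{thm:limit} gives the joint density of the position and the lengths in the half-space directed landscape, for all boundary parameters. Endpoints away from the wall are not treated here.

\bigskip
We now describe the model. Let $\TT_N=\{(i,j):1\le j\le i\le N\}$ and fix $a_0>-1/2$. The sites of $\TT_N$ carry independent exponential weights $w(i,j)$, of rate $1$ if $i>j$ and of rate $\frac12+a_0$ if $i=j$. Let $L(i,j)$ be the largest total weight of an up/right path in $\TT_N$ from $(1,1)$ to $(i,j)$, and write $L=L(N,N)$. The almost surely unique path attaining $L$ is the geodesic $\gamma$.

\subsection{Finite size law of the geodesic and the last passage time}

We run along the geodesic using the collected weight as the clock. For $0<s\le L$, let $\gamma(s)$ be the site $\mathbf r\in\gamma$ with $L(\mathbf r)-w(\mathbf r)<s\le L(\mathbf r)$.

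\begin{thm}\label{thm:finite}
Let $1\le n<m\le N$ and $s>0$. On the half-line $\ell>s$ we have
\[
\PP\big(\gamma(s)=(m,n),\ L\in\dd\ell\big)=p(m,n;s,\ell)\,\dd\ell,
\]
where
\begin{equation}\label{eq:p}
p(m,n;s,\ell)=G(m-1,n)+G(m,n-1)-(1+\partial_s)G(m,n)-(1-\partial_s)G(m-1,n-1).
\end{equation}
Here $G(m,n)=G(m,n;s,\ell)$ is defined in \eqref{eq:G}, and $G(m,0)=0$.
\end{thm}

We prove Theorem~\ref{thm:finite} in Section~\ref{sec:finite}.

\subsection{The function $G(m,n;s,\ell)$}\label{sec:G}

Let $1\le n\le m\le N$ with $n<N$, and put $s_1=s$, $s_2=\ell-s$. Define
\begin{equation}\label{eq:F}
\begin{gathered}
F_1(u)=\frac{a_0+u}{2u}\,\frac{(1+2u)^m}{(1-2u)^n}\,e^{-s_1u},\qquad
F_2(u)=\frac{a_0+u}{2u}\,\frac{(1+2u)^{N-n}}{(1-2u)^{N-m}}\,e^{-s_2u},\\
\theta(u)=\frac{2u}{(a_0^2-u^2)(1-4u^2)^{m-n}} .
\end{gathered}
\end{equation}
At $u=a_0$ the factor $(a_0+u)/(2u)$ is taken to be $1$, also when $a_0=0$.

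If $|a_0|<1/2$, choose $|a_0|<c<c_\out<c_\inn<1/2$ and set $R=(1-4a_0^2)^{n-m}$. If $a_0\ge1/2$, choose $0<c<c_\out<c_\inn<1/2$ and set $R=0$. For $*\in\{\out,\inn\}$, let $\Gamma_*$ be the union of the two rays $c_*+e^{\pm\pi\ii/3}[0,\infty)$, oriented \emph{downward}. We abbreviate $\db u=\dd u/(2\pi\ii)$. For $\operatorname{Re}u>c$ set
\begin{equation}\label{eq:E}
E(u)=\int_{c-\ii\infty}^{c+\ii\infty}\frac{\theta(w)}{u-w}\,\db w+\frac{R}{u-a_0}.
\end{equation}
Given a complex number $z\ne0$, write
\[
\kappa_1=z-1,\qquad \kappa_2=z^{-1}-1,\qquad \theta_j=\theta+\kappa_jE,\qquad
\Theta_j(\dd u)=\theta_j(u)\,\db u-R\,\delta_{a_0}(\dd u).
\]

We define three complex measures on pairs $(u,v)$. In them $\db u$ lives on $\Gamma_\out$ and $\db v$ lives on $\Gamma_\inn$:
\begin{equation}\label{eq:nu}
\begin{split}
\nu_0(\dd u,\dd v)&=F_1(u)F_2(v)\left[\frac{\kappa_2\,\Theta_1(\dd u)\,\db v-\kappa_1\,\db u\,\Theta_2(\dd v)}{u-v}
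+\big(z\theta(u)\,\db u-R\,\delta_{a_0}(\dd u)\big)\delta_u(\dd v)\right],\\
\nu_j(\dd u,\dd v)&=-\kappa_j\,\frac{F_j(u)F_j(v)}{u+v}\,\Theta_j(\dd u)\,\db v,\qquad j=1,2.
\end{split}
\end{equation}
Let $X(u,v)=(u-v)/(u+v)$, with $X(0,0)=0$. For even $r$ put
\[
S(u_1,\dots,u_r)=\prod_{i<j}X(u_i,u_j)=\Pf\big[X(u_i,u_j)\big]_{i,j=1}^r ,
\]
where the second equality is Schur's Pfaffian identity. Then
\begin{equation}\label{eq:G}
G(m,n;s,\ell)=\oint_{|z|=2}\frac{\tau(z)}{(z-1)^2}\,\db z,
\end{equation}
with the circle oriented counterclockwise and
\begin{equation}\label{eq:tau}
\begin{split}
\tau(z)=\sum_{\substack{k_0,k_1,k_2\ge0\\ k_0\text{ even}}}&\frac1{k_0!\,k_1!\,k_2!}\int
S(u_1,\dots,u_{k_0+2k_1})\,S(v_1,\dots,v_{k_0+2k_2})\\
&\times\prod_{i=1}^{k_0}\nu_0(\dd u_i,\dd v_i)
\prod_{i=1}^{k_1}\nu_1(\dd u_{k_0+2i-1},\dd u_{k_0+2i})
\prod_{i=1}^{k_2}\nu_2(\dd v_{k_0+2i-1},\dd v_{k_0+2i}).
\end{split}
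\end{equation}
The term with $k_0=k_1=k_2=0$ is $1$.

The function $|X|$ is bounded by a constant $C_0$ when its arguments lie in $\Gamma_\out\cup\Gamma_\inn\cup\{a_0\}$. By Hadamard's inequality, the terms of \eqref{eq:tau} with $k_0+k_1+k_2=q$ have total absolute value at most
\begin{equation}\label{eq:Had}
\frac{(2q)^{q/2}\,C_0^q}{q!}\big(\|\nu_0\|+\|\nu_1\|+\|\nu_2\|\big)^q,
\end{equation}
where $\|\cdot\|$ is the total variation norm. Hence the series converges absolutely.

\subsection{The geodesic of the half-space directed landscape}

Let $\sigma=2^{4/3}N^{1/3}$ and $\rho\in[-\infty,\infty)$. We take $a_0=-\rho/\sigma$ if $\rho$ is finite, and $a_0=1/2$ if $\rho=-\infty$. The scaled coordinates of $(m,n,s,\ell)$ are
\begin{equation}\label{eq:scaling}
t=\frac{m+n}{2N},\qquad x=\frac{2(m-n)}{\sigma^2},\qquad h=\frac{s-2(m+n)}{\sigma},\qquad l=\frac{\ell-4N}{\sigma}.
\end{equation}

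We use the following results of \cite[Theorems 1.1, 1.9 and 1.10]{DZ}. Center the passage time from $(i,j)$ to $(i',j')$ by $2(i'+j'-i-j)$ and divide it by $\sigma$. As a function of the scaled positions of the two sites, it converges in law, locally uniformly, to a continuous random function $\cL(x,t;x',t')$, defined for $x,x'\ge0$ and $t<t'$. This is the half-space directed landscape with parameter $\rho$. Almost surely $\cL$ has a unique geodesic $\Pi:[0,1]\to[0,\infty)$ from $(0,0)$ to $(0,1)$. It is continuous, and $\Pi(t)$ maximizes $\cL(0,0;\cdot,t)+\cL(\cdot,t;0,1)$. In a coupling where the passage times converge almost surely, the rescaled path $\gamma$ converges uniformly to $\Pi$.

\begin{thm}\label{thm:limit}
Let $\rho\in[-\infty,\infty)$ and $t\in(0,1)$. Almost surely $\Pi(t)>0$, and the random vector
\begin{equation}\label{eq:vector}
\big(\Pi(t),\ \cL(0,0;\Pi(t),t),\ \cL(0,0;0,1)\big)
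\end{equation}
has the density
\begin{equation}\label{eq:limp}
\mathrm p(t,x,h,l)=\Big(2\,\partial_t\partial_h+\frac16\,\partial_h^4+\frac12\,\partial_x^2\Big)\mathrm G(t,x,h,l),
\qquad (x,h,l)\in(0,\infty)\times\RR^2 ,
\end{equation}
where $\mathrm G$ is the explicit real analytic function defined in Section~\ref{sec:limG}.
\end{thm}

We prove Theorem~\ref{thm:limit} in Section~\ref{sec:limit}. A nonzero real analytic function vanishes only on a null set, so the theorem has the following consequence.

\begin{cor}
The law of \eqref{eq:vector} has a real analytic density and is equivalent to Lebesgue measure on $(0,\infty)\times\RR^2$.
\end{cor}

\begin{rmk}
The operator in \eqref{eq:limp} is twice the linear part of the KP equation, in the normalization of \cite{QR}. The symbol of this linear part already appears as the quartic factor in the full-space density of \cite{Liu}. In our formula the effect of the wall is contained entirely in $\mathrm G$.
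\end{rmk}

\subsection{The limiting function $\mathrm G(t,x,h,l)$}\label{sec:limG}

For finite $\rho$, the function $\mathrm G$ is defined by \eqref{eq:E}--\eqref{eq:tau} with $a_0$ replaced by $-\rho$, with any $|\rho|<c<c_\out<c_\inn$, and with
\begin{equation}\label{eq:limF}
\begin{gathered}
F_1(u)=\frac{u-\rho}{2u}\,e^{tu^3/3-xu^2-hu},\qquad
F_2(u)=\frac{u-\rho}{2u}\,e^{(1-t)u^3/3-xu^2-(l-h)u},\\
\theta(u)=\frac{2u\,e^{2xu^2}}{\rho^2-u^2},\qquad R=e^{2x\rho^2}.
\end{gathered}
\end{equation}
For $\rho=-\infty$, replace the factors $u-\rho$ and $\rho^2-u^2$ by $1$, set $R=0$, and take $0<c<c_\out<c_\inn$.

The cubic exponents dominate on the contours, and the integral in \eqref{eq:E} converges for $\operatorname{Re}x>0$. So the norms $\|\nu_j\|$ are bounded on a complex neighborhood of each point of $(0,1)\times(0,\infty)\times\RR^2$. By \eqref{eq:Had}, $\mathrm G$ is real analytic on this set.

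\section{Finite size formulas and proof of Theorem~\ref{thm:finite}}\label{sec:finite}

\subsection{Outline of the proof}

The RSK correspondence attaches to each site a shape $\lambda(m,n)=(\lambda_1\ge\dots\ge\lambda_n\ge0)$ with $\lambda_1=L(m,n)$. We recall it in Section~\ref{sec:RSK}. The proof has three steps. The first is an integration by parts, which expresses the law of the geodesic through the number of rows of these shapes that exceed $s$.

\begin{prop}\label{prop:ibp}
The statement of Theorem~\ref{thm:finite} holds with $G$ replaced by
\[
\widetilde G(m,n;s,\ell)=\EE\big[\#\{j:\lambda_j(m,n)>s\};\ L\le\ell\big],
\]
provided that $\widetilde G$ is continuously differentiable in $0<s<\ell$.
\end{prop}

To compute $\widetilde G$ we allow more parameters. Let $w(i,j)$ have rate $a_i+a_j$ for $i>j$, and let $w(i,i)$ have rate $a_i+a_0$. Fix $m,n,s_1,s_2$ as in Section~\ref{sec:G} and put $k=m-n$. Let $\lambda'$ be the shape at $(N-n,N-m)$ for the reflected weights $w(N+1-j,N+1-i)$, and define
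\[
D=\#\{j:\lambda_j(m,n)>s_1\}-\#\{j:\lambda'_j>s_2\},\qquad \Phi(z)=\EE\big[z^D;\ L\le\ell\big].
\]
Since $\lambda_1(m,n)+\lambda_1'\le L$, at most one of the two counts is nonzero when $L\le \ell$. Also $\oint_{|z|=2}z^D(z-1)^{-2}\,\db z=\max(D,0)$. Therefore
\begin{equation}\label{eq:GPhi}
\widetilde G(m,n;s,\ell)=\oint_{|z|=2}\frac{\Phi(z)}{(z-1)^2}\,\db z .
\end{equation}

In the second step we cut the triangle into two independent pieces, so that $L\le\ell$ becomes a family of inequalities along the cut. This way of cutting, and the use of a variable $z$ to keep track of an index, follow \cite{Liu}. We then glue the two RSK arrays and read the result as a free fermion evolution, in which the passage time plays the role of time.

Let $\psi_j,\psi_j^*$, $0\le j\le N$, be fermionic annihilation and creation operators, with basis states $|\eta\rangle=(\psi_0^*)^{\eta_0}\cdots(\psi_N^*)^{\eta_N}|\mathrm{vac}\rangle$ for $\eta\in\{0,1\}^{N+1}$. The nonempty rows of an order ideal of $\TT_N$ have distinct lengths. We encode the ideal by the state with $\eta_j=1$ ($j\ge1$) exactly when some row has length $j$, and with $\eta_0$ chosen so that $\sum_{j\ge0}\eta_j\equiv n \pmod 2$. Define the diagonal operators
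\[
\mathcal E=a_0\eta_0+\sum_{j=1}^{N-n}a_{n+j}\eta_j+\sum_{j=N-n+1}^{N}a_{N+1-j}(1-\eta_j),\qquad
\mathcal D=n-\sum_{j>k}\eta_j,
\]
and let
\[
H=\psi_0^*\psi_1^*+\sum_{j=0}^{N-1}\psi_{j+1}^*\psi_j-\mathcal E .
\]

\begin{prop}\label{prop:fock}
We have $\Phi(z)=K\,\langle \TT_N|e^{s_2H}z^{\mathcal D}e^{s_1H}|\emptyset\rangle$, where $K$ is the product of the rates of all the weights.
\end{prop}

The third step evaluates this matrix element in a form suitable for asymptotics. It plays the same role as the Borodin--Okounkov identity \cite{BO} does for Toeplitz determinants. Put
\[
A=\{1,\dots,n\},\qquad B=\{0\}\cup\{n+1,\dots,m\},\qquad C=\{m+1,\dots,N\}.
\]
Write $P_I(u)=\prod_{i\in I}(a_i-u)$ and $Q_I(u)=P_I(-u)$, and drop the subscript when $I=\{0,\dots,N\}$.

\begin{prop}\label{prop:series}
Suppose that $a_0,\dots,a_N$ are positive and distinct. Then $\Phi(z)$ equals the series \eqref{eq:tau} built from
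\[
F_1=\frac{Q_AQ_B}{2uP_A}e^{-s_1u},\quad F_2=\frac{Q_BQ_C}{2uP_C}e^{-s_2u},\quad
\theta=\frac{2u}{P_BQ_B},\quad E(u)=\int_{-\ii\infty}^{\ii\infty}\frac{\theta(w)}{u-w}\,\db w,\quad R=0.
\]
Here $\Gamma_\inn$ and $\Gamma_\out$ are counterclockwise loops in the right half-plane around all the $a_i$, with $\Gamma_\inn$ inside $\Gamma_\out$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By Proposition~\ref{prop:fock}, $\Phi$ is analytic in $s_1,s_2$ and in the $a_i$. In view of Proposition~\ref{prop:ibp} and \eqref{eq:GPhi}, it remains to show that $\Phi=\tau$.

First let $a_0>0$, and let $a_1,\dots,a_N\to1/2$ in Proposition~\ref{prop:series}. This gives the functions \eqref{eq:F}, up to powers of $2$ that cancel in \eqref{eq:nu}. If $a_0<1/2$, split off from each loop a small circle around $a_0$ and evaluate it by residues, first in $v$ and then in $u$. The residue of $\theta$ at $a_0$ is $-R$, which produces the point masses in $\Theta_1$ and $\Theta_2$. When both variables of $\nu_0$ are on the small circles, we get the mass
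\[
(\kappa_1-z)R\,F_1(a_0)F_2(a_0)=-R\,F_1(a_0)F_2(a_0),
\]
as in \eqref{eq:nu}. Moving the line of integration in $E$ gives \eqref{eq:E}. For all $a_0>0$, the remaining loops can be opened into the rays of Section~\ref{sec:G}, because $s_1,s_2>0$.

For fixed contours, \eqref{eq:Had} shows that $\tau$ is analytic in $|a_0|<c$. Hence $\Phi=\tau$ extends from $0<a_0<c$ to $-c<a_0<c$, and $c<1/2$ is arbitrary.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ibp}}\label{sec:RSK}

We use the description of RSK by local rules \cite{Fomin,Pak}. Shapes are padded with zeros. Set $\lambda(i,0)=0$ and $\lambda(j-1,j)=\lambda(j,j-1)$. For $(i,j)\in\TT_N$ write
\[
\mu=\lambda(i-1,j),\qquad \mu'=\lambda(i,j-1),\qquad \beta=\lambda(i-1,j-1),
\]
and put $b_r=\max(\mu_r,\mu'_r)$ and $b_r'=\min(\mu_{r-1},\mu'_{r-1})$. Then $\lambda=\lambda(i,j)$ is defined by
\begin{equation}\label{eq:local}
\lambda_1=b_1+w(i,j),\qquad \lambda_r=b_r+b_r'-\beta_{r-1}\quad(2\le r\le j).
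\end{equation}
Extend $w$ to a symmetric matrix, and let $|\lambda|$ be the sum of the parts of $\lambda$. By induction, \eqref{eq:local} gives
\begin{equation}\label{eq:sums}
\lambda_1(i,j)=L(i,j),\qquad |\lambda(i,j)|=\sum_{i'\le i,\,j'\le j}w(i',j'),\qquad
\sum_r(-1)^{r-1}\lambda_r(j,j)=\sum_{i\le j}w(i,i).
\end{equation}

We call $\{i-j=d\}$ the diagonal $d$. Given an order ideal $Y\subset\TT_N$, define an array $U$ on $Y$ as follows. If $(i,j)$ is the last site of $Y$ on its diagonal, set $U(i-r+1,j-r+1)=\lambda_r(i,j)$ for $1\le r\le j$.

\begin{lm}\label{lm:RSK}
The map $w|_Y\mapsto U$ is a volume preserving bijection from nonnegative arrays on $Y$ to nonnegative order preserving arrays on $Y$.
\end{lm}

\begin{proof}
Add the sites of $Y$ one at a time. Adding $(i,j)$ changes only its own diagonal. Given the other diagonals, the constraints before the step are $\beta_{r-1}\in[b_r,b_r']$ for $2\le r\le j$, and $w(i,j)\ge0$. After the step they are $\lambda_r\in[b_r,b'_r]$ for $2\le r\le j$, and $\lambda_1\ge b_1$. The rule \eqref{eq:local} is an isometry between these two sets.
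\end{proof}

Let $\mathsf r_i$ be the sum of the $i$-th row of the symmetric extension of $w|_Y$. By the lemma, the density of $U$ is the product of the rates times
\begin{equation}\label{eq:density}
\exp\Big(-\sum_{i\ge1}a_i\mathsf r_i-a_0\sum_{(i,i)\in Y}w(i,i)\Big).
\end{equation}

Now take $a_i=1/2$ for $i\ge1$, take $(i,j)=(m,n)$ with $m>n$ in \eqref{eq:local}, and let
\[
Y=\{(i,j)\in\TT_N: j<n\}\cup\{(i,n):n\le i<m\}.
\]
The shapes $\mu,\mu',\beta$ are diagonals of $U$. By \eqref{eq:sums}, each $\mathsf r_i$ is a difference of two diagonal sums of $U$. The shape $\beta$ enters \eqref{eq:density} only through $\mathsf r_m=|\mu'|-|\beta|$ and $\mathsf r_n=|\mu|-|\beta|$.

Let $\mathcal F$ be generated by the other diagonals of $U$ and the weights outside $Y$. Given $\mathcal F$, the variable $\beta_{r-1}$ thus has density proportional to $e^{y}$ on $[b_r,b_r']$, and $\lambda_r$ has density proportional to $e^{-y}$ there. Moreover $L$ is $\mathcal F$-measurable. Indeed, a path leaves $Y$ from a site which is the last one on its diagonal, and this site cannot be $(m-1,n-1)$.

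Let $\chi$ be smooth, with $\chi(0)=0$ and $\chi'$ compactly supported in $(0,\infty)$. For $r\ge2$, writing $[b,b']=[b_r,b_r']$, we have
\[
\EE\big[(\chi+\chi')(\beta_{r-1})\,\big|\,\mathcal F\big]=\frac{\chi(b')e^{b'}-\chi(b)e^{b}}{e^{b'}-e^{b}},\qquad
\EE\big[(\chi-\chi')(\lambda_r)\,\big|\,\mathcal F\big]=\frac{\chi(b)e^{b'}-\chi(b')e^{b}}{e^{b'}-e^{b}}.
\]
These add up to $\chi(b_r)+\chi(b_r')$. Apart from zeros, the numbers $b_1,b_2,b_2',\dots,b_n,b_n'$ are the parts of $\mu$ and $\mu'$. Hence the random variable
\[
\Sigma=\sum_r\big[(\chi-\chi')(\lambda_r)+(\chi+\chi')(\beta_r)-\chi(\mu_r)-\chi(\mu'_r)\big]
\]
satisfies $\EE[\Sigma\mid\mathcal F]=\chi(\lambda_1)-\chi(b_1)-\chi'(\lambda_1)$.

Take $f\in C_c^\infty(\RR)$ and let $\hat f(y)=-\int_y^\infty f$. Regard $g=(\chi(\lambda_1)-\chi(b_1))\hat f(L)$ as a function of $w(m,n)$. It is Lipschitz and vanishes at $0$, and $w(m,n)$ is a standard exponential variable, so $\EE g=\EE g'$. Since $\partial L/\partial w(m,n)$ is the indicator of $(m,n)\in\gamma$, we obtain
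\[
\EE[\hat f(L)\Sigma]=\EE\big[f(L)\big(\chi(\lambda_1)-\chi(b_1)\big);\ (m,n)\in\gamma\big]
=\int\chi'(s)\,\EE\big[f(L);\ \gamma(s)=(m,n)\big]\,\dd s .
\]
On the other hand,
\[
\EE\Big[\hat f(L)\sum_r\chi(\lambda_r(i,j))\Big]=-\iint f(\ell)\chi'(s)\,\widetilde G(i,j;s,\ell)\,\dd s\,\dd\ell ,
\]
and the same holds with $\chi'$ in place of $\chi$. Take $f$ supported to the right of the support of $\chi'$, and integrate the terms with $\chi''$ by parts. Then $\EE[\hat f(L)\Sigma]$ becomes the integral of $f(\ell)\chi'(s)$ against the right side of \eqref{eq:p}, with $\widetilde G$ in place of $G$.

This proves the formula for almost every $s$. The variables $b_1$ and $\lambda_1$ have no atoms, so both sides are continuous in $s$ after integration against $f$. The formula therefore holds for all $s>0$. \qed

\subsection{Proof of Proposition~\ref{prop:fock}}\label{sec:glue}

Apply Lemma~\ref{lm:RSK} to $Y=\{j\le n\}$ to get an array $U$ on $Y$. The reflection $(i,j)\mapsto(N+1-j,N+1-i)$ maps $\TT_N\setminus Y$ onto $\TT_{N-n}$ and preserves each diagonal. Applying the lemma there gives an independent order reversing array $U'$ on $\TT_N\setminus Y$. Its entry $U'(i,n+1)$ is the passage time from $(i,n+1)$ to $(N,N)$. Thus
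\[
L=\max_{n<i\le N}\big(U(i,n)+U'(i,n+1)\big).
\]
Extend $U$ to $\TT_N$ by setting $U=\ell-U'$ outside $Y$. Then $w\mapsto U$ is a volume preserving bijection from $\{L\le\ell\}$ onto the set of order preserving maps $\TT_N\to[0,\ell]$.

For $y\in[0,\ell]$, let $\eta(y)$ be the state encoding the ideal $\{U\le y\}$. This ideal has $\sum_{i>j}\eta_i(y)$ sites on diagonal $j$. Diagonal $k$ carries the numbers $\lambda_r(m,n)$ and $\ell-\lambda'_r$, so $D=\mathcal D(\eta(s_1))$ almost surely.

Let $d_j$ be the sum of $U$ on diagonal $j$, with $d_N=0$. Then $d_{j-1}-d_j=\int_0^\ell(1-\eta_j(y))\,\dd y$. We compute the row sums of the whole symmetric matrix by applying \eqref{eq:sums} to the two pieces. For $1\le j\le N-n$, diagonal $j-1$ has one more site outside $Y$ than diagonal $j$, and we get
\[
\mathsf r_{n+j}=\ell-(d_{j-1}-d_j)=\int_0^\ell\eta_j(y)\,\dd y .
\]
For $j>N-n$ we get $\mathsf r_{N+1-j}=d_{j-1}-d_j$. The last identity in \eqref{eq:sums} gives
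\[
\sum_iw(i,i)=\big(U(n,n)-U(n-1,n-1)+\cdots\big)+\big(U'(n+1,n+1)-U'(n+2,n+2)+\cdots\big).
\]
This is the measure of the set of $y$ for which the number of rows of $\{U\le y\}$ differs from $n$ by an odd number, that is, $\int_0^\ell\eta_0(y)\,\dd y$.

So the joint density of all the weights is $K\exp(-\int_0^\ell\mathcal E(\eta(y))\,\dd y)$. The operator $H+\mathcal E$ adds one site to an ideal in all possible ways, each with coefficient $1$. Expand $e^{s_1H}$ and $e^{s_2H}$ by Duhamel's formula around $-\mathcal E$. The matrix element in the proposition becomes the integral of $z^{\mathcal D(\eta(s_1))}\exp(-\int_0^\ell\mathcal E)$ over the times at which the sites are added. These times are exactly the order preserving maps $U$. \qed

\subsection{Proof of Proposition~\ref{prop:series}}

\subsubsection{Step 1: Reduction to a scattering determinant}

Let $V$ be the span of the $\psi_j$ and $\psi_j^*$. We use the Onishi formula \cite{OY,BB} in the following form. Let $g$ be a product of exponentials of linear combinations of commutators of elements of $V$, and let $\eta,\eta'$ have the same parity. Then, up to a sign independent of $g$, the square $\langle\eta'|g|\eta\rangle^2$ is a minor of the map $\varphi\mapsto g\varphi g^{-1}$ on $V$. Its columns are indexed by those $\psi_j,\psi_j^*$ that annihilate $|\eta\rangle$, and its rows by those that annihilate $|\eta'\rangle$. The formula is usually stated for the vacuum, and particle-hole transformations give this version.

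Use the basis $e_0=\psi_0^*$, $e_{0'}=-\psi_0$, and $e_j=\psi_j^*$, $e_{-j}=(-1)^{j+1}\psi_j$ for $j\ge1$. Off its diagonal, the matrix of $J=[H,\cdot\,]$ has an entry $1$ for each arrow of
\[
e_{-N}\to\cdots\to e_{-1}\rightrightarrows\{e_0,e_{0'}\}\rightrightarrows e_1\to\cdots\to e_N,
\]
and no other entries. Conjugation by $z^{\mathcal D}$ is a diagonal matrix $Z$. The basis splits into three consecutive blocks:
\[
\begin{array}{c|c|c}
\text{block}&\text{diagonal entries of }J&Z\\ \hline
e_{-N},\dots,e_{-k-1}&-a_i\ (i\in A),\quad a_i\ (i\in C)&z\\
e_0,\ e_{0'},\ e_{\pm j}\ (1\le j\le k)&\pm a_i\ (i\in B)&1\\
e_{k+1},\dots,e_N&a_i\ (i\in A),\quad -a_i\ (i\in C)&1/z
\end{array}
\]
Modulo commutators, $\mathcal E$ equals $\frac12\sum_i a_i$ and $\mathcal D$ equals $\frac12(|A|-|C|)$. Proposition~\ref{prop:fock} therefore gives
\begin{equation}\label{eq:minor}
\Phi(z)^2=\mathrm{const}\cdot e^{-\ell\sum_i a_i}\,z^{|A|-|C|}\,\det\big(e^{s_2J}Ze^{s_1J}:W_1\to V/W_2\big),
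\end{equation}
with a constant independent of $z,s_1,s_2$. Each of $W_1,W_2$ is spanned by $e_{-N},\dots,e_{-1}$ and one of $e_0,e_{0'}$.

Write $V=V_+\oplus V_-$ according to the signs of the eigenvalues $\pm a_i$ of $J$. Since $\Phi(1)\to1$ as $\ell\to\infty$, the coefficient of $e^{\ell\sum a_i}$ in the determinant at $z=1$ is nonzero. This means that
\begin{equation}\label{eq:transv}
W_1\cap V_-=0,\qquad W_2\cap V_+=0 .
\end{equation}
So $e^{s_1J}W_1$ is the graph of a map $M_1:V_+\to V_-$, and $e^{-s_2J}W_2$ is the graph of a map $M_2:V_-\to V_+$. For $\varphi^\rL\in V$ put $\varphi^\rR=Z\varphi^\rL$. The determinant in \eqref{eq:minor} is a constant times $e^{\ell\sum a_i}$ times the determinant of
\[
\varphi^\rL\mapsto\big(\varphi^\rL_--M_1\varphi_+^\rL\big)+\big(\varphi^\rR_+-M_2\varphi^\rR_-\big).
\]

In an eigenbasis of $J$, the matrix $Z$ is triangular with the same diagonal as before. By the table, the map $\varphi^\rL\mapsto\varphi^\rL_-+\varphi^\rR_+$ has determinant $z^{|C|-|A|}$. In particular there is a well defined linear map $\mathcal S:(\varphi_-^\rL,\varphi_+^\rR)\mapsto(\varphi_+^\rL,\varphi_-^\rR)$, and
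\begin{equation}\label{eq:scatter}
\Phi(z)^2=\det\big(I-(M_1\oplus M_2)\mathcal S\big).
\end{equation}
The constant has disappeared because both sides tend to $1$ as $s_1,s_2\to\infty$.

\subsubsection{Step 2: The maps $M_1$ and $M_2$}

For a meromorphic function $g$, let $[g]_\pm$ be the sum of its principal parts at the points $\pm a_i$, and let $[g]=[g]_++[g]_-$. For $\varphi\in V$, let $\xi_1(w),\xi_2(w),\xi_3(w)$ be the coefficients of $e_{-k-1},e_k,e_N$ in $(w-J)^{-1}\varphi$. When $k=0$, we let $\xi_2$ be the sum of the coefficients of $e_0$ and $e_{0'}$.

The entries of $(w-J)^{-1}$ are obtained by multiplying $(w-\varepsilon)^{-1}$ over the diagonal entries $\varepsilon$ met along the arrows. Passing through $\{e_0,e_{0'}\}$ contributes $2w/(w^2-a_0^2)$. Put $T=1/(P_AQ_C)$. After multiplying the $\xi_j$ by fixed signs, the vector $\varphi=\pi(J)e_{-N}$ has
\begin{equation}\label{eq:xi}
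\xi_1=\big[T(-w)\pi\big],\qquad \xi_2=\big[\theta\,T(-w)\pi\big],\qquad \xi_3=\big[T(w)\,\theta\,T(-w)\pi\big]=\Big[\frac{2w\pi}{PQ}\Big]
\end{equation}
for any function $\pi$ analytic near the spectrum of $J$. Since $2w/(PQ)$ has a pole at every eigenvalue, every vector is of this form and is determined by $\xi_3$. The components $\varphi_\pm$ correspond to $[\xi_j]_\pm$.

At $w=0$ the resolvent entries show that $J^{-1}e_{-N}\equiv\pm(e_0-e_{0'})/P(0)$ modulo $e_{-N},\dots,e_{-1}$. Also $J^Ne_{-N}\equiv e_0+e_{0'}$. Hence the two candidates for $W_1$ and $W_2$ are
\[
\big\{J^{-1}q(J)e_{-N}:\ q(w)=q_0+\dots+q_{N+1}w^{N+1},\ q_0=\pm P(0)\,q_{N+1}\big\}.
\]
The choice $q=P$ gives a nonzero vector of $V_-$, and $q=Q$ gives one of $V_+$. By \eqref{eq:transv}, $W_1$ is the space in which $q/P$ takes opposite values at $0$ and $\infty$, and $W_2$ is the space in which $q/Q$ does.

Let $\mathcal Y$ be the span of the functions $X(\cdot,a_i)$, $0\le i\le N$. We conclude that $e^{s_1J}W_1$ and $e^{-s_2J}W_2$ consist of the vectors $\pi_1(J)e_{-N}$ and $\pi_2(J)e_{-N}$ respectively, where
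\begin{equation}\label{eq:pi}
\pi_1(w)=\frac{e^{s_1w}P(w)\,y_1(-w)}{2w},\qquad \pi_2(w)=\frac{e^{-s_2w}Q(w)\,y_2(w)}{2w},\qquad y_1,y_2\in\mathcal Y .
\end{equation}
Compare residues in \eqref{eq:xi}, at $a_i$ for the first vector and at $-a_i$ for the second. Writing $\xi^\rL_3$ and $\xi_3^\rR$ for the two functions $\xi_3$, we get
\begin{equation}\label{eq:y}
y_1=\oint X(\cdot,u)\frac{Q(u)e^{-s_1u}}{2u}\,[\xi_3^\rL]_+(u)\,\db u,\qquad
y_2=\oint X(\cdot,u)\frac{Q(u)e^{-s_2u}}{2u}\,[\xi_3^\rR]_-(-u)\,\db u .
\end{equation}

Thus $M_1\oplus M_2$ factors through $\mathcal Y^2$. The first factor is \eqref{eq:y}. The second sends $(y_1,y_2)$ to the $V_-$ component of $\pi_1(J)e_{-N}$ and the $V_+$ component of $\pi_2(J)e_{-N}$. Permuting the factors in \eqref{eq:scatter} cyclically gives $\Phi^2=\det(I-\mathcal K)$. Here $\mathcal K$ acts on $\mathcal Y^2$ by the second factor, then by $\mathcal S$, and then by \eqref{eq:y}.

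\subsubsection{Step 3: Computing $\mathcal K$}

Fix $(y_1,y_2)\in\mathcal Y^2$ and put $g_j=F_jy_j$. Let $\xi_j^\rL$ and $\xi_j^\rR$ belong to the corresponding vectors $\varphi^\rL$ and $\varphi^\rR=Z\varphi^\rL$. By \eqref{eq:xi}, \eqref{eq:pi} and the oddness of $\theta$, the input of $\mathcal S$ is
\begin{equation}\label{eq:input}
\begin{aligned}
[\xi^\rL_1]_-(w)&=-[g_1]_+(-w),&[\xi^\rL_2]_-(w)&=[\theta g_1]_+(-w),&[\xi_3^\rL]_-&=[T(w)(\theta g_1)(-w)]_-,\\
[\xi^\rR_1]_+&=[g_2]_+,&[\xi^\rR_2]_+&=[\theta g_2]_+,&[\xi^\rR_3]_+&=[T\theta g_2]_+ .
\end{aligned}
\end{equation}
The coordinates $x_j$ of $(w-J)^{-1}\varphi$ satisfy $(w-J_{jj})x_j=\varphi_j+\sum_{i\to j}x_i$. Subtracting the equations for $\varphi^\rR$ and $\varphi^\rL$ gives
\[
(w-J_{jj})(x_j^\rR-Z_{jj}x_j^\rL)=\sum_{i\to j}(x_i^\rR-Z_{jj}x_i^\rL).
\]
Solving this along each of the three blocks, we find
\begin{equation}\label{eq:jump}
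\xi_1^\rR=z\xi_1^\rL,\qquad \xi_2^\rR-\xi_2^\rL=\theta\,(\xi_1^\rR-\xi_1^\rL),\qquad
\xi_3^\rR-z^{-1}\xi_3^\rL=T\,(\xi_2^\rR-z^{-1}\xi_2^\rL).
\end{equation}

Set $\Delta=\xi_2^\rR-\xi_2^\rL$ and $\Xi=\xi_2^\rR-z^{-1}\xi_2^\rL$. Taking principal parts in the first two equations and using \eqref{eq:input} gives
\begin{align*}
\Delta(w)&=-\theta(w)\big(\kappa_2[g_2]_+(w)+\kappa_1[g_1]_+(-w)\big),\\
\Xi(w)&=[\Delta]_-(w)+z^{-1}[\Delta]_+(w)-\kappa_2\big([\theta g_2]_+(w)+[\theta g_1]_+(-w)\big).
\end{align*}
The third equation gives $[\xi_3^\rL]_+=[TO_1]_+$ and $[\xi_3^\rR]_-=[T(w)O_2(-w)]_-$, where
\[
O_1(u)=z\big(\theta(u)g_2(u)-\Xi(u)\big),\qquad O_2(u)=z^{-1}\theta(u)g_1(u)+\Xi(-u).
\]
Inserting this in \eqref{eq:y}, we obtain
\begin{equation}\label{eq:K}
(\mathcal Ky)_j=\oint_{\Gamma_\out}X(\cdot,u)F_j(u)O_j(u)\,\db u,\qquad j=1,2.
\end{equation}

It remains to make $O_1$ and $O_2$ explicit. Outside $\Gamma_\inn$ we have $[g]_+(w)=\oint_{\Gamma_\inn}g(v)(w-v)^{-1}\db v$. For $u,v$ in the right half-plane, partial fractions and the oddness of $\theta$ give
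\[
\int_{-\ii\infty}^{\ii\infty}\frac{\theta(w)\,\db w}{(u-w)(w\pm v)}=\frac{E(u)-E(v)}{u\pm v}.
\]
The functions $[\Delta]_\pm$ are Cauchy integrals of $\Delta$ along the imaginary axis. So for $u\in\Gamma_\out$,
\begin{align*}
[\Delta]_-(u)&=\oint_{\Gamma_\inn}\big(E(u)-E(v)\big)\Big(\frac{\kappa_1g_1(v)}{u+v}-\frac{\kappa_2g_2(v)}{u-v}\Big)\db v,\\
[\Delta]_+(-u)&=\oint_{\Gamma_\inn}\big(E(u)-E(v)\big)\Big(\frac{\kappa_1g_1(v)}{u-v}-\frac{\kappa_2g_2(v)}{u+v}\Big)\db v .
\end{align*}
In $O_1$ we use $z[\Delta]_-+[\Delta]_+=\Delta+\kappa_1[\Delta]_-$ and $z\kappa_2=-\kappa_1$. In $O_2$ we use $[\Delta]_-+z^{-1}[\Delta]_+=\Delta+\kappa_2[\Delta]_+$. Collecting terms,
\begin{equation}\label{eq:O}
\begin{split}
O_1(u)&=z\,\theta(u)g_2(u)+\oint_{\Gamma_\inn}\Big(\frac{\kappa_2\theta_1(u)-\kappa_1\theta_2(v)}{u-v}\,g_2(v)-\kappa_1\frac{\theta_1(u)-\theta_1(v)}{u+v}\,g_1(v)\Big)\db v,\\
O_2(u)&=z^{-1}\theta(u)g_1(u)+\oint_{\Gamma_\inn}\Big(\frac{\kappa_1\theta_2(u)-\kappa_2\theta_1(v)}{u-v}\,g_1(v)-\kappa_2\frac{\theta_2(u)-\theta_2(v)}{u+v}\,g_2(v)\Big)\db v .
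\end{split}
\end{equation}

\subsubsection{Step 4: Taking the square root}

Evaluate \eqref{eq:nu} by residues, first in $v$ and then in $u$. Only simple poles occur. So there are matrices $\mathsf N_0,\mathsf N_1,\mathsf N_2$ such that
\[
\int y(u)\tilde y(v)\,\nu_j(\dd u,\dd v)=\sum_{p,q=0}^N\mathsf N_j(p,q)\,y(a_p)\tilde y(a_q)
\]
for all $y,\tilde y$ analytic in the right half-plane.

In \eqref{eq:K}, the $g_j$ term of $O_j$ corresponds to $\mathsf N_j-\mathsf N_j^{\mathsf T}$, and the $g_2$ terms of $O_1$ correspond to $\mathsf N_0$. The $g_1$ terms of $O_2$ correspond to $\mathsf N_0^{\mathsf T}$. Indeed, exchanging the two contours in $\nu_0$ adds the residue $\kappa_2\theta_1-\kappa_1\theta_2=(z^{-1}-z)\theta$ to the diagonal term $z\theta$. With $\mathsf X=[X(a_p,a_q)]$ we therefore have
\[
\Phi(z)^2=\det(I-\mathsf A\mathsf B),\qquad
\mathsf A=\begin{pmatrix}\mathsf X&0\\0&-\mathsf X\end{pmatrix},\qquad
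\mathsf B=\mathsf N-\mathsf N^{\mathsf T},\qquad
\mathsf N=\begin{pmatrix}\mathsf N_1&\mathsf N_0\\0&-\mathsf N_2\end{pmatrix}.
\]

For skew-symmetric $\mathsf A$ and $\mathsf B$, the determinant $\det(I-\mathsf A\mathsf B)$ is the square of $\sum_{I}\Pf\mathsf A_I\Pf\mathsf B_I$, where the sum runs over principal submatrices of even size; see for example \cite{Rains}. Expanding $\Pf\mathsf B_I$, this sum equals
\[
\sum_{q\ge0}\frac1{q!}\sum_{p_1,\dots,p_{2q}}\Pf\big[\mathsf A(p_i,p_j)\big]_{i,j=1}^{2q}\prod_{i=1}^q\mathsf N(p_{2i-1},p_{2i}).
\]
Group the terms according to the numbers $k_0,k_1,k_2$ of factors taken from the three nonzero blocks of $\mathsf N$. The Pfaffian vanishes unless $k_0$ is even. Sorting its indices into the two blocks of $\mathsf A$ gives the sign $(-1)^{k_0/2}$. The block $-\mathsf X$ gives $(-1)^{k_0/2+k_2}$, and the block $-\mathsf N_2$ gives $(-1)^{k_2}$. These signs cancel, so the sum is the series $\tau(z)$ of \eqref{eq:tau}.

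Thus $\Phi^2=\tau^2$. Both $\Phi$ and $\tau$ are analytic in $(s_1,s_2)\in(0,\infty)^2$ and tend to $1$ as $s_1,s_2\to\infty$. Hence $\Phi=\tau$. \qed

\section{Scaling limit and proof of Theorem~\ref{thm:limit}}\label{sec:limit}

Write $G_N(t,x,h,l)$ for $G(m,n;s,\ell)$ in the coordinates \eqref{eq:scaling}. We need the following two results.

\begin{prop}\label{prop:conv}
As $N\to\infty$, we have $G_N-\mathrm G\to0$ uniformly over the points \eqref{eq:scaling} in any compact subset of $(0,1)\times(0,\infty)\times\RR^2$.
\end{prop}

\begin{lm}\label{lm:atom}
For every $t\in(0,1)$ we have $\PP(\Pi(t)=0)=0$.
\end{lm}

We first deduce Theorem~\ref{thm:limit} from them. The terms of \eqref{eq:p} cancel to high order in the scaling limit. We avoid estimating this cancellation by moving the differences onto a test function.

Let $f(l)$ and $g(t,x,h)$ be smooth and compactly supported, in $\RR$ and in $(0,1)\times(0,\infty)\times\RR$ respectively. Let $f_N(\ell)$ and $g_N(m,n,s)$ be the same functions in the unscaled variables, with $m,n$ real. Put $\mathbf e=(\frac12,\frac12)$. For large $N$, Theorem~\ref{thm:finite} gives
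\begin{equation}\label{eq:weak}
\frac1{4N}\,\EE\Big[f_N(L)\int_0^Lg_N(\gamma(s)-\mathbf e,s)\,\dd s\Big]
=\frac1{4N}\sum_{m,n}\iint f_N(\ell)\,g_N\big((m,n)-\mathbf e,s\big)\,p(m,n;s,\ell)\,\dd s\,\dd\ell .
\end{equation}

On the left side substitute $s=4Nt$, and work in a coupling where the passage times and the geodesic converge. Fix $t\in(0,1)$. The sites of $\gamma$ with scaled time $t\pm\epsilon$ are reached at passage times $4N(t\pm\epsilon)+O(\sigma)$. Hence the scaled time of $\gamma(4Nt)$ tends to $t$, and its scaled position tends to $\Pi(t)$. Moreover $0\le L(\gamma(s))-s\le\max w$, and $\max w/\sigma\to0$ in probability. So the $h$-coordinate of $(\gamma(s),s)$ tends to $\cL(0,0;\Pi(t),t)$. The integrand vanishes for $t\ge1$ when $N$ is large. By bounded convergence, the left side of \eqref{eq:weak} tends to
\begin{equation}\label{eq:lhs}
\int_0^1\EE\Big[f\big(\cL(0,0;0,1)\big)\,g\big(t,\Pi(t),\cL(0,0;\Pi(t),t)\big)\Big]\dd t .
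\end{equation}

On the right side insert \eqref{eq:p}, sum by parts in $m,n$, and integrate by parts in $s$. Then $f_NG$ is multiplied by
\[
\big(2\cosh \partial_--2\cosh \partial_+-2\,\partial_s\sinh \partial_+\big)g_N,\qquad \partial_\pm=\tfrac12(\partial_m\pm\partial_n),
\]
where the exponentials denote shifts. Since $\sigma^3=16N$, we have
\[
\partial_+=8\sigma^{-3}\partial_t-2\sigma^{-1}\partial_h,\qquad \partial_-=2\sigma^{-2}\partial_x,\qquad \partial_s=\sigma^{-1}\partial_h .
\]
By Taylor's theorem the multiplier equals
\[
\Big(\partial_-^2-\partial_+(\partial_++2\partial_s)-\tfrac1{12}\partial_+^4-\tfrac13\partial_s\partial_+^3\Big)g_N+O(\sigma^{-6})
=\frac{16}{\sigma^4}\Big(\partial_t\partial_h+\tfrac1{12}\partial_h^4+\tfrac14\partial_x^2\Big)g+O(\sigma^{-6}),
\]
and it is supported in a fixed compact set of the scaled variables. Each lattice site occupies area $32\sigma^{-5}$ in the $(t,x)$-plane. Also $\dd s\,\dd\ell=\sigma^2\dd h\,\dd l$ and $4N=\sigma^3/4$. By Proposition~\ref{prop:conv}, the right side of \eqref{eq:weak} tends to
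\[
2\int f\,\mathrm G\,\Big(\partial_t\partial_h+\tfrac1{12}\partial_h^4+\tfrac14\partial_x^2\Big)g\ \dd t\,\dd x\,\dd h\,\dd l=\int f\,g\,\mathrm p\ \dd t\,\dd x\,\dd h\,\dd l .
\]

Take $g$ to be a function of $t$ times a function of $(x,h)$, and compare with \eqref{eq:lhs}. Both integrands are continuous in $t$, so they agree for every $t$. Thus the law of \eqref{eq:vector}, restricted to $x>0$, has density $\mathrm p(t,\cdot)$. By Lemma~\ref{lm:atom} there is no mass at $x=0$. This proves Theorem~\ref{thm:limit}.

\subsection{Proof of Proposition~\ref{prop:conv}}

Fix $c,c_\out,c_\inn$ as in Section~\ref{sec:limG}. For large $N$ we may use these numbers divided by $\sigma$ in Section~\ref{sec:G}. Substitute $u\mapsto u/\sigma$ in all the variables, and write $\zeta=2u/\sigma$ and $k=m-n=x\sigma^2/2$. The function $X$ is unchanged, and the contours and the location of the point masses no longer depend on $N$. For finite $\rho$, the measures \eqref{eq:nu} are now built from
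\[
F_1^N(u)=\frac{u-\rho}{2u}\exp\Big(\frac{t\sigma^3}{8}(\artanh\zeta-\zeta)+\frac k2\log(1-\zeta^2)-hu\Big),\qquad
\theta^N(u)=\frac{2u\,(1-\zeta^2)^{-k}}{\rho^2-u^2},
\]
and $R^N=(1-4\rho^2/\sigma^2)^{-k}$. The function $F_2^N$ is obtained from $F_1^N$ by replacing $(t,h)$ with $(1-t,l-h)$. For $\rho=-\infty$, after constants cancel, the factors $u-\rho$ and $\rho^2-u^2$ are replaced by $1+\zeta$ and $1-\zeta^2$, and $R^N=0$.

In both cases these data converge locally uniformly to those of Section~\ref{sec:limG}. It remains to find integrable bounds. All the constants below are uniform over the compact set of parameters.

On the line $w=c+\ii y$ with $|y|\ge c$, we have
\[
|1-4w^2/\sigma^2|^k\ge\big(1+4(y^2-c^2)/\sigma^2\big)^k\ge1+2x(y^2-c^2).
\]
Hence $\theta^N(c+\ii y)=O(1/(1+|y|))$, and $\theta^N\to\theta$ in $L^2$ of this line. By the Cauchy--Schwarz inequality, the functions \eqref{eq:E} are bounded and converge uniformly on $\Gamma_\out\cup\Gamma_\inn$.

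For large $|u|$ on the contours, $\zeta=re^{\pm\ii\phi}$ with $\phi\in[\pi/4,\pi/3]$. There $1\le|1-\zeta^2|\le1+r^2$, so $\theta^N(u)=O(|u|)$. Furthermore
\[
\frac{\partial}{\partial r}\operatorname{Re}(\artanh\zeta-\zeta)=\frac{r^2(\cos3\phi-r^2\cos\phi)}{|1-\zeta^2|^2}\le-\frac{r^2}{2(1+r^2)},
\]
and therefore $\operatorname{Re}(\artanh\zeta-\zeta)\le-r^3/(6(1+r)^2)$. Put $\varrho=|u|/(1+r)$. Using $\log(1+r^2)\le2r^2/(1+r)$, we obtain
\[
\log|F_1^N(u)|\le O(1)+|u|\Big(-\frac t6\varrho^2+2x\varrho+|h|\Big).
\]
Since $\varrho\ge\min(|u|/2,\sigma/4)$, it follows that $F_1^N(u)=O(e^{-|u|})$ on the contours, uniformly in large $N$. The same holds for $F_2^N$.

The denominators $u\pm v$ in \eqref{eq:nu} are bounded away from zero. By dominated convergence, each $\nu_j$ converges in total variation to its limiting version, uniformly in $|z|=2$ and in the parameters. So each term of \eqref{eq:tau} converges, and \eqref{eq:Had} allows us to sum the series. \qed

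\subsection{Proof of Lemma~\ref{lm:atom}}

We resample the top lines of the two RSK arrays and compare them with free bridges, in the manner of \cite{CH}. Let $n=\lfloor tN\rfloor$ and $q=\lfloor\sigma^2/2\rfloor$. With the independent arrays $U$ and $U'$ from the beginning of Section~\ref{sec:glue}, put
\[
A_j=U(n+j,n),\qquad B_j=U'(n+j,n+1),\qquad 1\le j\le q .
\]
Condition on all the entries of both arrays except $A_j$ and $B_j$ with $1<j<q$.

As $a_i=1/2$ for $i\ge1$, the density \eqref{eq:density} of $U$ depends only on the diagonals $0$ and $N-n$, and that of $U'$ only on the diagonal $0$. So the free entries are uniformly distributed subject to the order constraints. These say that $A$ is nondecreasing, that $B$ is nonincreasing, and that each entry exceeds a given lower bound. Without the lower bounds, $A$ and $B$ would be the order statistics of independent uniform samples from $[A_1,A_q]$ and $[B_q,B_1]$.

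The lower bounds define an increasing event of these samples. For $\delta>0$, the event
\[
\Big\{\max_{1\le j\le q}(A_j+B_j)\le A_1+B_1+\delta\sigma\Big\}
\]
is decreasing. By Harris' inequality, its conditional probability can only grow when the lower bounds are dropped.

Write $\Lambda(x)=\cL(0,0;x,t)+\cL(x,t;0,1)$. By the convergence to the landscape, $A_q-A_1$ and $B_1-B_q$ equal $(2+o(1))q$ in probability, and $(A_q+B_q-A_1-B_1)/\sigma$ converges in law to $\Upsilon=\Lambda(1)-\Lambda(0)$. Donsker's theorem for the uniform quantile process now gives
\[
\PP\Big(\max_{0\le x\le1}\Lambda(x)-\Lambda(0)<\delta\Big)\le\PP\Big(\max_{0\le x\le1}\big(2\mathcal B(x)+\Upsilon x\big)\le\delta\Big),
\]
where $\mathcal B$ is a standard Brownian bridge independent of $\Upsilon$. The right side tends to $0$ with $\delta$, because $\limsup_{x\downarrow0}\mathcal B(x)/x=\infty$ almost surely. On the event $\Pi(t)=0$, the function $\Lambda$ attains its maximum at $0$. Hence this event has probability zero. \qed

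\end{document}
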